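# The smooth narrow Mordell–Weil group via holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morariu proved that the smooth narrow Mordell–Weil group of an elliptic fibration $M\to B$ is the orthogonal complement of the trivial lattice in $H^2(M;\mathbb Z)$. We give a short direct proof. A line bundle of degree zero on every fiber component has a connection that is flat along the fibers, and the holonomy of this connection is a fiberwise translation. This construction is the isomorphism. The proof uses no spectral sequence, no sheaves of translations, no Néron model and no classification of singular fibers.

## 1. Introduction

Let $\pi\colon M\to B$ be a relatively minimal elliptic surface over a compact Riemann surface of any genus, with arbitrary singular fibers. Let $\sigma_0$ be a smooth section, not necessarily holomorphic. Let $G$ be the group of diffeomorphisms of $M$ that act on each smooth fiber by a translation and take each irreducible component of each fiber to itself. The *smooth narrow Mordell–Weil group* is $\mathrm{MW}_0(\pi)=\pi_0(G)$.

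Cohomology has integer coefficients, and we identify homology classes in $M$ with their Poincaré duals. Let $F$ and $s$ be the classes of a fiber and of $\sigma_0$. The *trivial lattice* $\mathrm{Triv}(\pi)\subset H^2(M)$ is generated by $F$, $s$ and the components of the singular fibers. For $f\in G$ write $f_*=(f^{-1})^*$ and
$$c(f)=f_*s-s=[f\circ\sigma_0]-[\sigma_0].$$

**Theorem** (Morariu [M1, Theorem 1.1]). *There is a group isomorphism*
$$\mathrm{MW}_0(\pi)\xrightarrow{\ \cong\ }\mathrm{Triv}(\pi)^\perp\subset H^2(M),\qquad [f]\longmapsto c(f)-(c(f)\cdot s)\,F .$$

### Previous results

The holomorphic analogue is due to Shioda [S]. Farb and Looijenga [FL] introduced the smooth Mordell–Weil group and computed it for fibrations over $\mathbb P^1$ whose singular fibers are nodal. Hacking and Keating [HK, §4.1] proved a symplectic version, also for nodal fibers.

Morariu's proof of the general case extends the method of [FL] and has three stages.

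1. Kodaira's classification and the group structures on singular fibers are used to identify, case by case, the maximal compact group of translations of each fiber.
2. Two sheaves of translations are compared, and a long exact sequence gives $\mathrm{MW}_0(\pi)\cong H^1(B,R^1\pi_*\mathbb Z)$.
3. This group is computed from the integral Leray spectral sequence and its edge maps.

The sequel [M2] identifies the full smooth Mordell–Weil group with $H^2(M)/\mathrm{Triv}(\pi)$. It also uses sheaf cohomology, the Leray spectral sequence and Kodaira's classification. I know of no other proof of the theorem.

### What is new

The new contribution is a proof that needs none of these three stages. We construct the inverse isomorphism directly, as
$$c_1(L)\longmapsto\text{the fiberwise holonomy of }L .$$
The global argument uses partitions of unity and parallel transport. All singular fibers are treated at once, by the inverse function theorem and Stokes' theorem. The only input from the theory of elliptic surfaces is that the canonical bundle is trivial near a fiber. The short standard proof of this is recalled in the Appendix.

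No result of [FL], [M1] or [M2] is used. The proof also covers the version in [M1, footnote 1], where $\pi$ is holomorphic only near the singular fibers. It does not need the assumption, made in [M1], that a singular fiber exists.

The ingredients are classical. The correspondence between sections of a torus bundle and fiberwise flat line bundles is the real Fourier–Mukai transform [AP, LYZ]. Steps 3 and 4 below are smooth versions of the map $a\mapsto t_a^*N\otimes N^{-1}$ and of the seesaw principle for abelian varieties [Mu]. The Hamiltonian flow in Section 3 is the usual tool for integrable systems; see [D] for elliptic surfaces.

## 2. Preliminaries

### The hypotheses we use

Write $M_U=\pi^{-1}(U)$ and $M_b=\pi^{-1}(b)$, and let $T=\mathbb R^2/\mathbb Z^2$. We assume that $\pi$ is a smooth map from a closed oriented $4$-manifold to a closed connected oriented surface. It has connected fibers, a smooth section $\sigma_0$ and a finite set $R$ of critical values, and it satisfies the following.

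**(A)** Each point of $B\setminus R$ lies in a disc $U$ with an oriented *chart* $M_U\cong U\times T$ over $U$. In this chart $\sigma_0=0$, and the translations of the fibers are those of $T$. On a fiber, two charts differ by an element of $\mathrm{SL}_2(\mathbb Z)$.

**(B)** Each point of $R$ lies in a disc $\Delta$ over which $\pi$ is a relatively minimal holomorphic elliptic fibration, with its usual translations. Relatively minimal means that no fiber component has self-intersection $-1$.

For an elliptic surface, a local basis of the period lattice gives the charts in (A). In the smooth setting, (A) is what gives meaning to the word "translation".

Let $V\subset H^2(M)$ be generated by $F$ and the fiber components. The class $F$ generates $\pi^*H^2(B)$, so $F\in V^\perp$. Since $F\cdot s=1$, the map $x\mapsto x-(x\cdot s)F$ induces an isomorphism $V^\perp/\mathbb ZF\cong\mathrm{Triv}(\pi)^\perp$. It therefore suffices to prove:
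$$c\ \text{ induces a group isomorphism }\ \pi_0(G)\to V^\perp/\mathbb ZF. \tag{$*$}$$

### Line bundles

Line bundles are smooth, complex and Hermitian, and connections are unitary. Line bundles on a manifold are classified by $c_1\in H^2$. We normalize curvature so that the connection $d-2\pi i\alpha$, with $\alpha$ a real $1$-form, has curvature $d\alpha$. The curvatures of the connections on $L$ are then exactly the closed real $2$-forms representing $c_1(L)$. If the curvature is $\Omega$, the holonomy around the boundary of an oriented surface $S$ is $\exp(2\pi i\int_S\Omega)$.

### Flat bundles on a torus are translations

Let $\mu=dx\wedge dy$ on $T$. To the translation by $a\in\mathbb R^2$ attach the character
$$\lambda\longmapsto\exp\bigl(2\pi i\,\mu(\lambda,a)\bigr),\qquad\lambda\in H_1(T)=\mathbb Z^2 .$$
This is an isomorphism from the translation group of $T$ to $\mathrm{Hom}(H_1(T),U(1))$, and it is equivariant under $\mathrm{SL}_2(\mathbb Z)$. So the holonomy of a flat line bundle $L$ on $T$ determines a translation $\tau(L)$, and $\tau(L\otimes L')=\tau(L)\tau(L')$. We need two examples.

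**(T1)** Let $\alpha$ be a closed real $1$-form on $T$, cohomologous to $p\,dx+q\,dy$, and put $\xi_\alpha=(-q,p)$. Then $\int_\lambda\alpha=\mu(\lambda,\xi_\alpha)$. Hence *the connection $d-2\pi i\alpha$ gives the translation by $\xi_\alpha$.* Checking on $dx$ and $dy$, we also see that
$$\eta(\xi_\alpha)=\int_T\alpha\wedge\eta\qquad\text{for every constant complex 1-form }\eta. \tag{1}$$

**(T2)** *If $N$ has curvature $\mu$ and $f$ is a translation, then $f_*N\otimes N^{-1}$ is flat and $\tau(f_*N\otimes N^{-1})=f$.*

Flatness holds because $f$ preserves $\mu$. Let $f$ be translation by $a$, and let $\gamma$ be the loop $r\mapsto r\lambda$, $0\le r\le 1$. The holonomy of $f_*N\otimes N^{-1}$ along $\gamma$ is that of $N$ along the cycle $f^{-1}\gamma-\gamma$. This cycle bounds the cylinder $(u,r)\mapsto r\lambda-ua$, $0\le u,r\le1$. The integral of $\mu$ over the cylinder is $\mu(-a,\lambda)=\mu(\lambda,a)$, as required.

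## 3. Near a singular fiber

Take pairwise disjoint discs as in (B), and fix one of them, $\Delta$. Let $t$ be a coordinate on $\Delta$ whose origin is the only critical value. We also regard $t$ as a function on $M_\Delta$.

By the chain rule, $d\pi\ne0$ at every point of a smooth section. So $M_0$ has a component of multiplicity one. After shrinking $\Delta$, there is therefore a nowhere vanishing holomorphic $2$-form $\omega$ on $M_\Delta$ (see the Appendix).

Define a holomorphic vector field $v$ by $\iota_v\omega=-dt$. Then $dt(v)=0$, and $v$ vanishes exactly at the critical points of $\pi$. We identify the real and holomorphic tangent bundles as usual. Since the fibers are compact, $v$ has a flow $\phi_z$ defined for all $z\in\mathbb C$.

On a smooth fiber $v$ is a nonzero constant field, so $\phi_z$ is a translation there. Since $\mathbb C$ is connected, $\phi_z$ preserves each component of $M_0$. For a smooth function $h\colon\Delta\to\mathbb C$ put
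$$E_h(x)=\phi_{h(\pi(x))}(x).$$
This is a diffeomorphism of $M_\Delta$, with inverse $E_{-h}$. It translates each smooth fiber $M_t$ by $h(t)v$ and preserves each component of $M_0$.

Let $G_c\subset G$ be the subgroup of elements that are the identity over a neighborhood of $R$.

**Lemma 1.** *Every $f\in G$ is isotopic in $G$ to an element of $G_c$.*

*Proof.* Let $C$ be the component of $M_0$ through $\sigma_0(0)$, and let $C^\circ\subset C$ be the set where $d\pi\neq0$. It is the complement of a finite set in an irreducible curve, so it is a connected Riemann surface. The flow preserves $C^\circ$, and its orbits in $C^\circ$ are open because $v\ne0$ there. Hence $C^\circ$ is a single orbit.

Since $f$ preserves $C$ and $f\circ\sigma_0$ is a section, $f(\sigma_0(0))$ lies in $C^\circ$. So $f(\sigma_0(0))=\phi_{z_0}(\sigma_0(0))$ for some $z_0$.

The map $(t,z)\mapsto\phi_z(\sigma_0(t))$ commutes with the projections to $\Delta$, and its $z$-derivative is $v\neq0$. It is therefore a local diffeomorphism at $(0,z_0)$. Thus
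$$f(\sigma_0(t))=\phi_{h(t)}(\sigma_0(t))$$
for $t$ near $0$, with $h$ smooth. After multiplying by a cutoff function, we may assume that $h$ has compact support in $\Delta$.

A translation is determined by the image of one point. So $f=E_h$ on the smooth fibers near $M_0$, and by continuity on $M_0$. Extend $E_{-rh}$ to $M$ by the identity. The path $E_{-rh}\circ f$, $0\le r\le1$, lies in $G$ and ends at a map that is the identity near $M_0$. Repeat this at each point of $R$. ∎

**Lemma 2.** *Let $\alpha$ be a closed real $1$-form on $M_\Delta$. For $t\ne0$ define $h(t)\in\mathbb C$ by $\xi_{\alpha|M_t}=h(t)v$. Then $h$ extends to a holomorphic function on $\Delta$.*

*Proof.* Over $\Delta\setminus\{0\}$ choose a smooth $(1,0)$-form $\eta$ with $\eta(v)=1$. Then $\omega=dt\wedge\eta$, and $\eta$ restricts to a constant form on each fiber. By (1),
$$h(t)=\int_{M_t}\alpha\wedge\eta,$$
which is smooth for $t\neq0$.

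Let $D\subset\Delta$ be any closed round disc with $0\notin\partial D$, and let $k\ge0$ be an integer. The holomorphic $2$-form $t^k\omega$ is closed, so the theorems of Fubini and Stokes give
$$\int_{\partial D}t^kh(t)\,dt=\pm\int_{\partial M_D}\alpha\wedge t^k\omega=\pm\int_{M_D}d(\alpha\wedge t^k\omega)=0 .$$
Taking $k=0$ and discs that miss $0$ shows, by Morera's theorem, that $h$ is holomorphic on $\Delta\setminus\{0\}$. Taking a disc centered at $0$ and all $k\geq0$ shows that the Laurent series of $h$ has no negative powers. ∎

## 4. Proof of the theorem

Call a line bundle $L$ with connection on $M$ *admissible* if

- it is flat on every smooth fiber, and
- it has a parallel unit section on $M_W$ for some open neighborhood $W$ of $R$.

An admissible bundle determines a translation $\tau(L|_{M_b})$ of each smooth fiber. In a chart, this translation is given by the holonomies around the two coordinate circles, so it depends smoothly on $b$. It is the identity for $b\in W\setminus R$. Extending by the identity on the singular fibers, we obtain an element
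$$\tau(L)\in G_c .$$
Tensor products and duals of admissible bundles are admissible, and $\tau(L\otimes L')=\tau(L)\tau(L')$.

We build connections by **gluing over the base**. Let $\{U_i\}$ be a finite open cover of $B$ with a subordinate partition of unity $\{\rho_i\}$. Let $\nabla_i$ be connections on the restrictions of one line bundle to the sets $M_{U_i}$. Then $\sum_i(\rho_i\circ\pi)\nabla_i$ is a connection on $M$. The weights are constant on each fiber. So the curvature of the glued connection on a smooth fiber is the weighted average of the curvatures of the $\nabla_i$ on that fiber.

**Step 1.** *The Chern classes of admissible bundles are exactly the elements of $V^\perp$.*

An admissible bundle has degree zero on smooth fibers and is trivial on singular ones. So its class lies in $V^\perp$.

Conversely, let $L$ be a line bundle with $c_1(L)\in V^\perp$, and let $b\in B$. The fiber $M_b$ is obtained from the normalizations of its components by identifying finitely many points. On each of these closed surfaces $L$ has degree zero, so it has a nowhere zero section. Multiplying by a function $e^u$, we can prescribe any nonzero values of this section at finitely many points. Hence $L|_{M_b}$ has a nowhere zero continuous section.

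Extend it to a continuous section on $M$, and approximate that by a smooth section. The zero set is compact and misses $M_b$. So $L$ has a smooth unit section over a neighborhood of $b$.

Cover $B$ by finitely many such neighborhoods $U_i$. Deleting points if necessary, arrange that each point of $R$ lies in only one of them. Let $\nabla_i$ be the connection that makes the unit section over $U_i$ parallel, and glue over the base. The result is flat on every smooth fiber and equals a single $\nabla_i$ near each singular fiber. It is therefore admissible.

**Step 2.** *If $L$ is admissible and $c_1(L)\in\mathbb ZF$, then $\tau(L)$ is isotopic in $G$ to the identity.*

Choose a line bundle $A$ on $B$ with $c_1(\pi^*A)=-c_1(L)$, and give it a connection that is trivial near $R$. Then $\pi^*A$ is admissible and $\tau(\pi^*A)=\mathrm{id}$. Replacing $L$ by $L\otimes\pi^*A$, we may assume that $c_1(L)=0$.

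Now $L$ is trivial, so its connection is $d-2\pi i\alpha$ for a real $1$-form $\alpha$ on $M$. By admissibility, $\alpha$ is closed on each smooth fiber, and it is closed on $M_\Delta$ for a small disc $\Delta$ around each point of $R$.

For $0\le r\le1$, let $g_r$ translate each smooth fiber $M_b$ by $r\,\xi_{\alpha|M_b}$. This is a smooth isotopy over $B\setminus R$. By Lemma 2, over each punctured disc it equals $E_{rh}$, where $h$ is smooth on the whole disc. So $g_r$ extends to a smooth path in $G$. We have $g_0=\mathrm{id}$, and $g_1=\tau(L)$ by (T1) and continuity.

**Step 3.** *For each $f\in G_c$ there is an admissible bundle $L_f$ with $\tau(L_f)=f$ and $c_1(L_f)=c(f)$.*

Suppose that $f$ is the identity over the open set $W\supset R$. Let $N$ be a line bundle with $c_1(N)=s$. It has degree $s\cdot F=1$ on smooth fibers. On a chart $U\times T$ it is therefore isomorphic to the pullback of the degree one bundle on $T$. So it has a connection there whose curvature on each fiber is $\mu$.

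Cover $B\setminus W$ by finitely many such discs $U$, take any connection over $W$, and glue over the base. The resulting connection on $N$ has curvature $\mu$ on $M_b$ for every $b\notin W$. Put
$$L_f=f_*N\otimes N^{-1}.$$
Then $c_1(L_f)=f_*s-s=c(f)$. Over $W$ the bundle $L_f$ is $N\otimes N^{-1}$, which has a canonical parallel unit section. On every other fiber, (T2) applies. So $L_f$ is admissible and $\tau(L_f)=f$.

**Step 4.** *For every admissible $L$ we have $c(\tau(L))\equiv c_1(L)$ modulo $\mathbb ZF$.*

Put $f=\tau(L)$ and $L'=L\otimes L_f^{-1}$. Then $\tau(L')=\mathrm{id}$, so $L'$ has trivial holonomy on every smooth fiber. Parallel transport inside the fiber, from $\sigma_0(\pi(x))$ to $x$, is thus independent of the path. It defines a bundle isomorphism
$$\pi^*\sigma_0^*L'\longrightarrow L'$$
over $B\setminus R$.

Near a singular fiber, let $e$ be a parallel unit section of $L'$. There the isomorphism is $e(\sigma_0(\pi(x)))\mapsto e(x)$, so it extends across that fiber. Therefore
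$$c_1(L)-c(f)=c_1(L')\in\pi^*H^2(B)=\mathbb ZF .$$

**Conclusion.** By Steps 1 and 2, the rule
$$\Theta\colon V^\perp/\mathbb ZF\to\pi_0(G),\qquad c_1(L)\longmapsto[\tau(L)]\quad(L\text{ admissible})$$
is a well-defined homomorphism. It is surjective by Lemma 1 and Step 3. The class $c(f)$ depends only on the isotopy class of $f$, so Step 4 shows that $\Theta$ is injective and that its inverse is induced by $c$. This proves $(*)$, and hence the theorem. ∎

## Appendix. The canonical bundle near a fiber

Section 3 used the following local form of Kodaira's canonical bundle formula [BHPV, Theorem V.12.1]. We recall its proof to show that it needs neither a global complex structure nor the classification of fibers.

*Let $M_\Delta\to\Delta$ be a relatively minimal elliptic fibration, smooth away from $0$. Suppose that $M_0$ has a component of multiplicity one. After shrinking $\Delta$, there is a nowhere vanishing holomorphic $2$-form on $M_\Delta$.*

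*Proof.* We use Zariski's lemma [BHPV, Lemma III.8.2]: a divisor $D$ supported on a connected fiber has $D^2\le0$, with equality only if $D$ is a rational multiple of the fiber.

The canonical bundle is trivial on each smooth fiber. By Grauert's direct image theorem, its direct image is coherent of rank one. So, after shrinking $\Delta$, there is a nonzero holomorphic $2$-form $\omega$. On each smooth fiber it vanishes identically or nowhere. After shrinking again, its divisor $D\geq 0$ is supported on $M_0$.

We claim that $D=nM_0$ for some $n\in\mathbb Q$. This is clear if $M_0$ is irreducible. Otherwise each component $C$ has $C^2<0$ by Zariski's lemma, so $C^2\le-2$ by minimality. Adjunction gives
$$D\cdot C=2p_a(C)-2-C^2\ge0 .$$
Hence $D^2\ge0$, and Zariski's lemma proves the claim.

The component of multiplicity one forces $n\in\mathbb Z$. Then $t^{-n}\omega$ is holomorphic and vanishes nowhere. ∎
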